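\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Homogeneous manifolds of superlinear class]
{Homogeneous Riemannian manifolds\\ of superlinear embedding class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By the theorem of Janet and Cartan, a homogeneous Riemannian $n$-manifold has
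local isometric embeddings into Euclidean space with codimension $n(n-1)/2$,
whereas the published obstructions for such manifolds exclude only codimensions
proportional to $n$. We show that a linear codimension is not enough. For every
large $n$ there is a two-step nilpotent Lie group of dimension $n$, with a
cocompact lattice, on which no left-invariant metric has a local isometric
immersion of codimension at most $n^{3/2}/8$ into a flat space of any signature.
As an application, we obtain homogeneous Einstein manifolds and homogeneous
manifolds of pinched negative curvature with the same property. Moreover, a
bound of the same order holds when the flat space is replaced by any fixed
semi-Riemannian manifold.
\end{abstract}
\maketitle

\section*{Introduction}
This paper concerns the codimension needed to realize a homogeneous Riemannian
manifold, locally, as a submanifold of a flat space. Since homogeneous metrics
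are real analytic, an upper bound is given by the following classical result of
Janet \cite{J} and Cartan \cite{C}:

\begin{fact}\label{fact:JC}
Each point of a real analytic Riemannian $n$-manifold has a neighborhood which
embeds isometrically in the Euclidean space $\R^{n(n+1)/2}$.
\end{fact}

\noindent
For generic smooth metrics this dimension cannot be lowered (Gromov and Rokhlin
\cite{GR}). The proof counts Taylor coefficients of high order. It says nothing
about homogeneous metrics, which depend on finitely many parameters.

To state the problem, we use the following terminology. All manifolds are second
countable, and all maps and metrics are smooth.

\begin{definition}\label{def:class}
The {\it class} $\cl(M,g)$ of a Riemannian $n$-manifold is the least integer
$p\ge0$ such that some non-empty open subset of $M$ has an isometric immersion
into $\R^{n+p}$, equipped with a non-degenerate constant metric of some
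signature.
\end{definition}

A lower bound for the class is in particular a lower bound for the codimension
of every local or global isometric immersion into Euclidean space.

The least Euclidean codimension of particular homogeneous spaces has been
studied for a long time. It is at least $n-1$ for every metric of negative
curvature (Otsuki \cite{O}), and equal to $n-1$ for hyperbolic space. Kobayashi
\cite{K} embedded many compact symmetric spaces with codimension about $n$.
Agaoka and Kaneda \cite{AK} proved that no open subset of the complex projective
space $P^k(\boldsymbol C)$ embeds in $\R^{4k-3}$, and that none of the
quaternionic projective space $P^k(\boldsymbol H)$ embeds in $\R^{8k-4}$.
Immersions of two-step nilmanifolds were considered by Borisenko \cite{B}. All
the published lower bounds for homogeneous spaces that we know of grow at most
linearly with the dimension. This leaves open the question whether {\it there is
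a constant $C$ such that every homogeneous Riemannian $n$-manifold has local
isometric immersions into $\R^{Cn}$}. Our main result gives a negative answer:

\medskip
\noindent
{\bf Theorem A.}
{\it For every sufficiently large $n$, there is a simply connected two-step
nilpotent Lie group $N$ of dimension $n$, containing a cocompact lattice, such
that}
$$
\cl(N,g)>\frac18\,n^{3/2}
$$
{\it for every left-invariant Riemannian metric $g$ on $N$.}

\medskip
Two features of this statement should be noted:
\begin{itemize}
\item The obstruction belongs to the Lie algebra. It cannot be removed by
changing the left-invariant metric.
\item Timelike normal directions do not help. By contrast, the bound of Otsuki
fails in Minkowski space, where hyperbolic space is a hypersurface.
\end{itemize}
By Fact~\ref{fact:JC} and Theorem~A, the largest class of a homogeneous
$n$-manifold lies between $n^{3/2}/8$ and $n(n-1)/2$ for large $n$. We do not
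determine its exact order of growth.

The groups in Theorem~A are not exceptional. Let $V=\R^m$ and $Z=\R^r$. An
element $\omega\in\Hom(\Lambda^2V,Z)$ defines a Lie algebra
$\mathfrak n_\omega=V\oplus Z$, in which $Z$ is central and $[x,y]=\omega(x,y)$
for $x,y\in V$. We denote by $N_\omega$ the corresponding simply connected Lie
group.

\medskip
\noindent
{\bf Theorem B.}
{\it Let $a,b\ge2$, $p\ge 0$ and $1\le r\le a(a-1)/2$ be integers such that
\begin{equation}\label{eq:count}
2pab+r(r+1)<r\,b(b-1),
\end{equation}
and set $m=a+b$. Then there is a non-empty Zariski open subset $\mc O$ of
$\Hom(\Lambda^2V,Z)$ such that the following hold for each $\omega\in\mc O$ and
each left-invariant Riemannian metric $g$ on $N_\omega$.
\begin{enumerate}[{\rm (1)}]
\item The class of $g$ is greater than $p$.
\item The class of any metric conformal to $g$ is greater than $p-2$.
\item If $\Gamma\subset N_\omega$ is a cocompact lattice, then any metric on
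$\Gamma\backslash N_\omega$ sufficiently close to $g$ in the $C^2$-topology has
class greater than $p$.
\end{enumerate}}

\medskip
In particular, when $r$ and $m^2/r$ are large, the class of a generic such group
is at least about $m\sqrt{r/8}$. Superlinear class also occurs with structure
constants in $\{0,\pm1\}$ (Example~\ref{ex:signs}). Passing to solvable
extensions, we get the following:

\medskip
\noindent
{\bf Theorem C.}
{\it For every sufficiently large $n$, there is a homogeneous Einstein
$n$-manifold of class greater than $n^{3/2}/8$. For the same $n$ and any
$\delta>0$, there is also a homogeneous $n$-manifold of class greater than
$n^{3/2}/8$ whose sectional curvatures lie in $[-4-\delta,-1+\delta]$.}

\medskip
One might hope to save dimensions by using a curved ambient space. This is not
possible either:

\medskip
\noindent
{\bf Theorem D.}
{\it Let $n$ be sufficiently large, and let $P$ be a semi-Riemannian manifold of
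dimension at most $n^{3/2}/8$. Then there is a two-step nilpotent Lie group $N$
of dimension $n$ such that no non-empty open subset of $N$, with any
left-invariant Riemannian metric, immerses isometrically in $P$. Moreover, one
group $N$ has this property for all Riemannian symmetric spaces $P$ of dimension
at most $n^{3/2}/8$ simultaneously.}

\medskip
The proofs use only the Gauss equation at one point. Counting parameters in the
whole equation gives no more than a linear bound: a homogeneous metric has
$O(n^3)$ structure constants, and a second fundamental form has about $pn^2/2$
components. We therefore evaluate the equation only on two vectors from a
subspace of dimension about $\sqrt n$ and two vectors from a subspace of
dimension about $n$. This part of the curvature tensor still contains a fixed
proportion of the structure constants, but it involves only $O(pn^{3/2})$
components of the second fundamental form.

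In Section~1, we study this part of the Gauss equation. In Section~2, we compute
the corresponding curvature components of $N_\omega$. Theorems~A and~B are proved
in Section~3, Theorem~C in Section~4, and Theorem~D in Section~5. The appendix
lists the facts on semialgebraic sets that we use.

We close the introduction with some related works. Dimension counts for isometric
immersions and for the Gauss equation go back to \cite{GR} and \cite{BBG}; see
\cite{G} for a survey. Left-invariant metrics in dimension three which embed
locally in $\R^4$ are classified in \cite{AH}. Restricting a tensor to subspaces
of deliberately unequal dimensions is a device known from algebraic complexity
theory \cite{LST}.

\section{The Gauss equation on a pair of subspaces}\label{sec:gauss}
We write $R(x,y,u,v)=\langle R(x,y)v,u\rangle$ for the curvature tensor, so that
$R(x,y,x,y)$ is the sectional curvature of an orthonormal pair $x,y$.

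Throughout this section, $A$ and $B$ are real vector spaces of dimensions
$a,b\ge2$, and
$$
\mc T:=\Lambda^2A^*\otimes\Lambda^2B^*,\qquad
\dim\mc T=\frac{a(a-1)\,b(b-1)}4 .
$$
For a symmetric bilinear form $G$ on $A\otimes B$, we set
\begin{equation}\label{eq:flat}
G^\flat(x,y,u,v):=G(x\otimes u,\,y\otimes v)-G(x\otimes v,\,y\otimes u)
\qquad(x,y\in A,\ u,v\in B).
\end{equation}
This expression is skew in $u,v$. By the symmetry of $G$, it is also skew in
$x,y$. Thus $G^\flat\in\mc T$. Each $\Phi\in\mc T$ arises in this way, since we
may take $G(x\otimes u,y\otimes v)=\Phi(x,y,u,v)/2$.

\begin{definition}
The {\it Gauss rank} $\gamma(\Phi)$ of $\Phi\in\mc T$ is the least rank of a
symmetric bilinear form $G$ with $G^\flat=\Phi$. We denote by $\mc G_p$ the
closure in $\mc T$ of the set $\{\Phi\,;\,\gamma(\Phi)\le p\}$.
\end{definition}

The Gauss rank is subadditive, and it is unchanged when $\Phi$ is multiplied by a
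non-zero constant.

Let $(M,g)$ be a Riemannian manifold, $o\in M$, and let $\iota:A\oplus B\to T_oM$
be a linear map. We define $\iota^*R\in\mc T$ by
$$
\iota^*R(x,y,u,v):=R(\iota x,\iota y,\iota u,\iota v)
\qquad(x,y\in A,\ u,v\in B).
$$

\begin{lemma}\label{lem:gauss}
Let $f:(M,g)\to P$ be an isometric immersion of codimension $p$ into a
semi-Riemannian manifold with curvature tensor $R^P$. Then
$$
\iota^*R=(df\circ\iota)^*R^P+G^\flat
$$
for a symmetric bilinear form $G$ of rank at most $p$. In particular,
$\gamma(\iota^*R)\le p$ if $P$ is flat.
\end{lemma}

\begin{proof}
The normal space at $o$ is non-degenerate and has dimension $p$. Let $\alpha$ be
the second fundamental form at $o$, and set
$$
G(x\otimes u,\,y\otimes v):=
\langle\alpha(\iota x,\iota u),\alpha(\iota y,\iota v)\rangle .
$$
This is the pull-back of the normal metric by a linear map on $A\otimes B$, so
its rank is at most $p$. The asserted identity is the Gauss equation.
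\end{proof}

\begin{lemma}\label{lem:conformal}
Let $\tilde R$ be the curvature tensor of $e^{2\phi}g$. Then
$\gamma(\iota^*R)\le\gamma(\iota^*\tilde R)+2$.
\end{lemma}

\begin{proof}
By the transformation law of the curvature, there is a symmetric $2$-tensor $h$
such that $e^{-2\phi}\tilde R-R$ takes the value
$$
h(x,u)g(y,v)+g(x,u)h(y,v)-h(x,v)g(y,u)-g(x,v)h(y,u)
$$
on $(x,y,u,v)$. Via $\iota$, we regard $g$ and $h$ as linear forms on
$A\otimes B$. Then $\iota^*(e^{-2\phi}\tilde R-R)=G^\flat$ with
$G=h\otimes g+g\otimes h$, and $G$ has rank at most $2$.
\end{proof}

\begin{lemma}\label{lem:dim}
The set $\mc G_p$ is semialgebraic, and $\dim\mc G_p\le pab$.
\end{lemma}

\begin{proof}
A symmetric bilinear form on $A\otimes B$ of rank at most $p$ can be written as
\begin{equation}\label{eq:diag}
G=\sum_{i=1}^k\alpha_i\otimes\alpha_i-\sum_{i=k+1}^p\alpha_i\otimes\alpha_i
\qquad(\alpha_i\in(A\otimes B)^*,\ 0\le k\le p).
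\end{equation}
Hence $\{\gamma\le p\}$ is the union of the images of $p+1$ quadratic maps
$\R^{pab}\to\mc T$. The assertion follows from (i)--(iii) in the appendix.
\end{proof}

A large Gauss rank can even be forced by the signs of the components alone. For
this we use the following theorem of Warren \cite{W}:

\begin{fact}\label{fact:warren}
Let $f_1,\dots,f_\ell$ be real polynomials of degree at most $k$ in $d$
variables, where $1\le d\le\ell$. Then at most $(4ek\ell/d)^d$ elements of
$\{\pm1\}^\ell$ occur as
$(\operatorname{sgn}f_1(\xi),\dots,\operatorname{sgn}f_\ell(\xi))$ with
$\xi\in\R^d$.
\end{fact}

\begin{proposition}\label{prop:signs}
Fix bases of $A$ and $B$, and use them to identify $\mc T$ with $\R^\ell$, where
$\ell=\dim\mc T$. Suppose that $1\le p\le(a-1)(b-1)/32$. Then all
$\sigma\in\{\pm1\}^\ell$, apart from a fraction at most $(p+1)2^{-\ell/15}$, have
the following property: every $\Phi\in\mc T$ whose components have the signs
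$\sigma$ satisfies $\gamma(\Phi)>p$.
\end{proposition}

\begin{proof}
We set $d=pab$, so that $d\le\ell/8$. We apply Fact~\ref{fact:warren} to each of
the $p+1$ quadratic maps given by \eqref{eq:diag}. Since
$d\mapsto(8e\ell/d)^d$ is increasing for $0<d\le\ell$, the tensors of Gauss rank
at most $p$ have at most
$$
(p+1)(8e\ell/d)^d\le(p+1)(64e)^{\ell/8}
$$
sign vectors in $\{\pm1\}^\ell$. It remains to note that
$\frac18\log_2(64e)<0.931<\frac{14}{15}$.
\end{proof}

\section{The curvature of two-step nilpotent groups}\label{sec:nil}
Let $g$ be a left-invariant Riemannian metric on $N_\omega$. We denote by $q$ its
restriction to $Z$, and by $H$ the orthogonal complement of $Z$ in
$\mathfrak n_\omega$. The projection along $Z$ gives a linear isomorphism
$\iota:V\to H$. Since $Z$ is central, we have $[\iota x,\iota y]=\omega(x,y)$.

The following formula is well known (cf.~\cite{E}). We include the short proof to
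fix the signs.

\begin{lemma}\label{lem:curv}
For $x,y,u,v\in V$, we have
\begin{align*}
R(\iota x,\iota y,\iota u,\iota v)
={}&-\tfrac12\,q\bigl(\omega(x,y),\omega(u,v)\bigr)\\
&-\tfrac14\,q\bigl(\omega(x,u),\omega(y,v)\bigr)
+\tfrac14\,q\bigl(\omega(x,v),\omega(y,u)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
We identify $V$ with $H$ by $\iota$. For $z\in Z$, define $J_z:H\to H$ by
$g(J_zx,y)=q(z,\omega(x,y))$. The Koszul formula for left-invariant vector fields
gives
$$
\nabla_xy=\tfrac12\,\omega(x,y),\qquad
\nabla_xz=\nabla_zx=-\tfrac12J_zx\qquad(x,y\in H,\ z\in Z).
$$
Therefore
\begin{align*}
R(x,y)v&=\nabla_x\nabla_yv-\nabla_y\nabla_xv-\nabla_{\omega(x,y)}v\\
&=-\tfrac14J_{\omega(y,v)}x+\tfrac14J_{\omega(x,v)}y+\tfrac12J_{\omega(x,y)}v .
\end{align*}
Taking the inner product with $u$, we get the formula.
\end{proof}

Now we fix a decomposition $V=A\oplus B$ with $\dim A=a$ and $\dim B=b$. The
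bracket $\omega$ then consists of three independent parts
$$
\omega_A\in\Hom(\Lambda^2A,Z),\qquad
\omega_{AB}\in\Hom(A\otimes B,Z),\qquad
\omega_B\in\Hom(\Lambda^2B,Z).
$$
By Lemma~\ref{lem:curv}, the tensor $\iota^*R\in\mc T$ at the identity depends
only on $\omega$ and $q$. We denote it by $\Phi_{\omega,q}$. In the notation
\eqref{eq:flat}, it is given by
\begin{equation}\label{eq:Phi}
\Phi_{\omega,q}(x,y,u,v)
=-\tfrac12\,q\bigl(\omega_A(x,y),\omega_B(u,v)\bigr)
-\tfrac14\,(\omega_{AB}^*q)^\flat(x,y,u,v).
\end{equation}

\begin{lemma}\label{lem:recover}
If $\omega_A$ is surjective, then $\omega_B$ is determined by $\omega_A$,
$\omega_{AB}$, $q$ and $\Phi_{\omega,q}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, these data determine $q(z,\omega_B(u,v))$ for each $z$ in the
image of $\omega_A$, that is, for each $z\in Z$. The form $q$ is non-degenerate.
\end{proof}

\begin{lemma}\label{lem:class}
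We have $\cl(N_\omega,g)\ge\gamma(\Phi_{\omega,q})$. Every metric conformal to
$g$ has class at least $\gamma(\Phi_{\omega,q})-2$.
\end{lemma}

\begin{proof}
Left translations are isometries of $g$. So we may assume that the open set which
is immersed contains the identity. We then apply Lemmas~\ref{lem:gauss}
and~\ref{lem:conformal}.
\end{proof}

\begin{example}\label{ex:signs}
Let $x_1,\dots,x_a$ and $u_1,\dots,u_b$ be bases of $A$ and $B$, and let $Z$ have
a basis $z_{ij}$ $(1\le i<j\le a)$. For a table of signs $c_{ijkl}=\pm1$ $(i<j,\
k<l)$, we set
$$
[x_i,x_j]=z_{ij},\qquad[x_i,u_k]=0,\qquad
[u_k,u_l]=\sum_{i<j}c_{ijkl}\,z_{ij}.
$$
We declare all these basis vectors to be orthonormal. Then \eqref{eq:Phi} reads
$$
R(x_i,x_j,u_k,u_l)=-\tfrac12\,c_{ijkl}.
$$
Take $b=a^2$, so that the dimension $n$ is asymptotic to $3a^2/2$ as
$a\to\infty$. By Proposition~\ref{prop:signs} and Lemma~\ref{lem:class}, the
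proportion of tables for which the class exceeds $(a-1)(a^2-1)/32$ tends to $1$.
This already gives homogeneous manifolds whose class is at least a constant times
$n^{3/2}$.
\end{example}

\section{Generic nilmanifolds}\label{sec:generic}
In this section, we prove Theorems~B and~A, in that order.

\medskip
\noindent
{\it Proof of Theorem~B}:
Let $\mc Q$ be the cone of positive definite forms on $Z$, whose dimension is
$r(r+1)/2$. We consider the set
$$
\mc I:=\bigl\{(\omega,q)\in\Hom(\Lambda^2V,Z)\times\mc Q\,;\,
\mbox{$\omega_A$ is surjective and }\Phi_{\omega,q}\in\mc G_p\bigr\}.
$$
It is semialgebraic by \eqref{eq:Phi} and Lemma~\ref{lem:dim}. By
Lemma~\ref{lem:recover}, the polynomial map
$$
\mc I\ni(\omega,q)\longmapsto(\omega_A,\omega_{AB},q,\Phi_{\omega,q})
\in\Hom(\Lambda^2A,Z)\times\Hom(A\otimes B,Z)\times\mc Q\times\mc G_p
$$
is injective. Hence Lemma~\ref{lem:dim} and \eqref{eq:count} yield
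\begin{align*}
\dim\mc I&\le r\,\frac{a(a-1)}2+rab+\frac{r(r+1)}2+pab\\
&<r\,\frac{a(a-1)}2+rab+r\,\frac{b(b-1)}2=\dim\Hom(\Lambda^2V,Z).
\end{align*}
By (ii) and (iv) in the appendix, the projection of $\mc I$ to
$\Hom(\Lambda^2V,Z)$ lies in a proper algebraic subset $\Sigma$. Let $\mc O$ be
the set of $\omega\notin\Sigma$ such that $\omega_A$ is surjective. Since
$r\le a(a-1)/2$, it is the intersection of two non-empty Zariski open sets, and
so it is non-empty and Zariski open. By construction,
\begin{equation}\label{eq:outside}
\Phi_{\omega,q}\notin\mc G_p\qquad(\omega\in\mc O,\ q\in\mc Q).
\end{equation}
In particular $\gamma(\Phi_{\omega,q})>p$, and the assertions (1) and (2) follow
from Lemma~\ref{lem:class}.

Next we prove (3). Left-invariant vector fields descend to
$M=\Gamma\backslash N_\omega$. So $\iota$ defines a linear map
$\iota_o:A\oplus B\to T_oM$ at each $o\in M$, and
$\iota_o^*R=\Phi_{\omega,q}$ for all $o$. If $g'$ is $C^2$-close to $g$, then its
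curvature tensor $R'$ is such that $\iota_o^*R'$ is close to $\Phi_{\omega,q}$,
uniformly in $o$. Since $\mc G_p$ is closed, \eqref{eq:outside} implies that
$\gamma(\iota_o^*R')>p$ at every point. By Lemma~\ref{lem:gauss}, the class of
$g'$ is greater than $p$.
\qed

\medskip
We now choose the dimensions. For a large integer $n$, we set
\begin{equation}\label{eq:choice}
a:=\bigl\lfloor\sqrt{2n/3}\bigr\rfloor,\qquad r:=\frac{a(a-1)}2,\qquad
b:=n-a-r,\qquad m:=a+b .
\end{equation}
Then $\dim N_\omega=m+r=n$. As $n\to\infty$, we have $a\sim\sqrt{2n/3}$,
$r\sim n/3$ and $b\sim2n/3$. Consequently
\begin{equation}\label{eq:asymptotic}
\frac{r\,b(b-1)-r(r+1)}{2ab}\sim\frac{ab}4\sim\frac{n^{3/2}}{3\sqrt6}.
\end{equation}
Since $3\sqrt6<15/2$, the integer
\begin{equation}\label{eq:pn}
p_n:=\Bigl\lfloor\frac2{15}\,n^{3/2}\Bigr\rfloor
\end{equation}
satisfies \eqref{eq:count} for all large $n$. We denote by $\mc O_n$ the set given
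by Theorem~B for these values. For $\omega\in\mc O_n$, every left-invariant
metric on $N_\omega$ has class greater than $2n^{3/2}/15$.

\medskip
\noindent
{\it Proof of Theorem~A}:
The set $\mc O_n$ is open and non-empty, so it contains a bracket $\omega$ with
rational structure constants. By the criterion of Malcev \cite{M}, a simply
connected nilpotent Lie group has a cocompact lattice if and only if its Lie
algebra has a basis with rational structure constants. Thus $N=N_\omega$ has such
a lattice. Since $2/15>1/8$, the assertion follows.
\qed

\begin{remark}
The estimate used above has the best possible order for the components
$\Phi_{\omega,q}$. Indeed, every element of $\mc T$ has Gauss rank at most $ab$,
and we have shown that $\gamma(\Phi_{\omega,q})\ge(1/4-o(1))\,ab$ is the generic
situation under \eqref{eq:choice}. We also note that the argument needs of the
order of $n^3$ free parameters. It gives no superlinear bound for an individual
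space such as $P^k(\boldsymbol C)$.
\end{remark}

\section{Solvable extensions}\label{sec:solv}
To prove Theorem~C, we realize $N_\omega$ as a hypersurface of a solvable group.

\begin{lemma}\label{lem:subgroup}
Let $S$ be a Lie group with a left-invariant Riemannian metric, and $N$ a closed
subgroup of codimension one with the induced metric. Then $\cl(S)\ge\cl(N)-1$.
\end{lemma}

\begin{proof}
Suppose that an open subset of $S$ has an isometric immersion of codimension $p$
into a flat space. After a left translation, we may assume that this subset
contains the identity. Its intersection with $N$ is then immersed isometrically
with codimension $p+1$.
\end{proof}

We use the following result of Nikolayevsky \cite{N}. (See Lauret \cite{L} for the
formulation in terms of one-dimensional extensions.)

\begin{fact}\label{fact:einstein}
Suppose that $m\ge6$ and $2<r<m(m-1)/2-2$. Then, for all $\omega$ in an open dense
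subset of $\Hom(\Lambda^2V,Z)$, there is a semidirect product $\R\ltimes N_\omega$
which carries a left-invariant Einstein metric.
\end{fact}

\noindent
{\it Proof of Theorem~C}:
We take the dimensions \eqref{eq:choice} with $n-1$ in place of $n$. Let
$\omega\in\mc O_{n-1}$, and let $S=\R\ltimes N_\omega$ be a semidirect product
with a left-invariant metric. The induced metric on $N_\omega$ is left-invariant.
By Lemma~\ref{lem:subgroup}, we have
\begin{equation}\label{eq:S}
\cl(S)>\frac2{15}(n-1)^{3/2}-1>\frac18\,n^{3/2}
\end{equation}
for all large $n$.

For large $n$, the hypotheses of Fact~\ref{fact:einstein} hold, and the dense set
given there meets the open set $\mc O_{n-1}$. So $S$ can be chosen to be Einstein.
This proves the first assertion.

For the second assertion, we use a construction of Heintze \cite{H}. We fix
$\omega\in\mc O_{n-1}$. For $\epsilon\ge0$, let $S_\epsilon$ be the simply
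connected group whose Lie algebra is $\R T\oplus V\oplus Z$, where $Z$ is central
in $V\oplus Z$ and
$$
[T,x]=x,\qquad[T,z]=2z,\qquad[x,y]=\epsilon\,\omega(x,y)
\qquad(x,y\in V,\ z\in Z).
$$
We give $S_\epsilon$ the left-invariant metric for which $T$ and the standard
bases of $V$ and $Z$ are orthonormal. For $\epsilon=0$, this metric is
$$
dt^2+e^{-2t}|dx|^2+e^{-4t}|dz|^2 .
$$
Its curvature operator is diagonal in the obvious orthonormal frame, with
eigenvalues $-1$, $-2$ and $-4$. Hence its sectional curvatures lie in $[-4,-1]$.
The curvature tensor is a polynomial in the structure constants. Thus the
sectional curvatures of $S_\epsilon$ lie in $[-4-\delta,-1+\delta]$ when
$\epsilon>0$ is small. For $\epsilon>0$, rescaling $Z$ gives an isomorphism
$N_{\epsilon\omega}\cong N_\omega$. So $S_\epsilon$ is a semidirect product
$\R\ltimes N_\omega$, and \eqref{eq:S} applies to it.
\qed

\section{Curved ambient spaces}\label{sec:curved}
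In this section, the dimensions are again those of \eqref{eq:choice}. Since
$r=a(a-1)/2$, the map $\omega_A:\Lambda^2A\to Z$ is invertible for almost every
$\omega$. We say that a bracket $\omega$ {\it fits in} $P$ if some non-empty open
subset of $N_\omega$, with some left-invariant Riemannian metric, immerses
isometrically in $P$.

\begin{proposition}\label{prop:null}
Let $P$ be a semi-Riemannian manifold of dimension $D$, where
\begin{equation}\label{eq:D}
2D(ab+m+1)+r(r+1)<r\,b(b-1).
\end{equation}
Then the brackets which fit in $P$ form a set of Lebesgue measure zero in
$\Hom(\Lambda^2V,Z)$. The same is true of the brackets which fit in at least one
Riemannian symmetric space of dimension $D$.
\end{proposition}

\begin{proof}
We may restrict attention to brackets with $\omega_A$ invertible. Suppose that
$f$ is an isometric immersion into $P$ of an open subset of $(N_\omega,g)$. As
before, we may assume that this subset contains the identity $e$. We set
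$$
\xi:=f(e),\qquad L:=df_e\circ\iota\in\Hom(V,T_\xi P).
$$
By Lemma~\ref{lem:gauss}, we have
\begin{equation}\label{eq:curved}
\Phi_{\omega,q}=L^*R^P_\xi+G^\flat,
\end{equation}
where $G$ has the form \eqref{eq:diag} with $p=D$, for some $0\le k\le D$. Since
$\omega_A$ and $q$ are invertible, we can solve \eqref{eq:Phi} and
\eqref{eq:curved} for $\omega_B$. For each fixed $k$, this expresses $\omega$ as a
smooth function of
$$
\omega_A,\quad\omega_{AB},\quad q,\quad(\xi,L),\quad\alpha_1,\dots,\alpha_D ,
$$
which is defined for all values of these variables with $\omega_A$ invertible and
$q\in\mc Q$. The variables range over a manifold of dimension
$$
r\,\frac{a(a-1)}2+rab+\frac{r(r+1)}2+D(m+1)+Dab .
$$
By \eqref{eq:D}, this is less than $\dim\Hom(\Lambda^2V,Z)$. The image of a smooth
map from a manifold of lower dimension has measure zero. Taking the union over
$k$, we get the first assertion.

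A Riemannian symmetric space of dimension $D$ is locally the product of a
Euclidean space and at most $D$ irreducible symmetric spaces. Up to rescaling the
factors, there are only countably many such products. We fix one of them. By
homogeneity, we may take $\xi$ to be a fixed base point. The tensor $R^P_\xi$ then
depends smoothly on at most $D$ scale factors. These parameters replace the $D$
coordinates of $\xi$ in the count above, and the same argument gives a set of
measure zero. The union of these countably many sets has measure zero.
\end{proof}

\noindent
{\it Proof of Theorem~D}:
We have $ab+m+1\sim ab$ as $n\to\infty$. Since $3\sqrt6<8$, it follows from
\eqref{eq:asymptotic} that \eqref{eq:D} holds for all $D\le n^{3/2}/8$ when $n$ is
large. By Proposition~\ref{prop:null}, almost every $\omega$ fits neither in the
given manifold $P$ nor in any Riemannian symmetric space of dimension at most
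$n^{3/2}/8$. We take $N=N_\omega$ for such a bracket $\omega\ne0$.
\qed

\appendix
\section*{Appendix: Semialgebraic sets.}
A subset of $\R^k$ is {\it semialgebraic} if it is a finite union of sets defined
by finitely many polynomial equations and inequalities. We have used the following
standard facts, which can be found in \cite[Chapter~2]{BCR}.
\begin{enumerate}[(i)]
\item Finite unions, intersections, products and closures of semialgebraic sets
are semialgebraic. So are their images and inverse images under polynomial maps.
\item If $X$ is semialgebraic and $F$ is a polynomial map, then
$\dim F(X)\le\dim X$. Equality holds if $F$ is injective on $X$.
\item A semialgebraic set and its closure have the same dimension. The dimension
of a finite union is the largest of the dimensions, and that of a product is their
sum.
\item A semialgebraic subset of $\R^k$ of dimension less than $k$ lies in the zero
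set of a non-zero polynomial.
\end{enumerate}

\end{document}
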